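\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ev}[1]{\langle #1\rangle_L}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
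\newtheorem{lemma}[theorem]{Lemma}

\title{Renormalizability of Yang-Mills theory in the Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that four dimensional $SU(N)$ Yang-Mills theory in the Coulomb gauge is multiplicatively renormalizable to all orders of perturbation theory. The Feynman rules are defined by a gauge invariant form of split dimensional regularization, with a twisted spatial torus as infrared cutoff. All Green functions of gluons and ghosts, including their instantaneous parts, become finite after the usual renormalization of the coupling and one further rescaling. The product of the coupling and the time component of the gauge field is not renormalized, as predicted by Zwanziger. The main technical step is a proof that the ultraviolet poles are local. It rests on a flow equation for a class of graphs which may be disconnected in space and are held together only by common time arguments. The result extends to massless quarks.
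\end{abstract}

\section{Introduction}
Among the gauges of Yang-Mills theory the Coulomb gauge $\pa_iA_i=0$ is the closest to the canonical formalism. Only the transverse gluons propagate, and the force between colour charges appears as an instantaneous term in the propagator of $A_0$. The gauge is used in the study of confinement \cite{Zw} and, more recently, in lattice computations of parton distributions \cite{Gao}. These applications require that its Green functions are multiplicatively renormalizable.

The proofs available for covariant gauges (see for example \cite{ZJ,FHH,EGK}) do not cover this case. The propagator $1/\bq^2$ does not decay in the energy, so single graphs have divergent energy integrals already at fixed spatial momenta. These \emph{energy divergences} are nonlocal in space. One has to show that they drop out, and also that they do not combine with ordinary ultraviolet divergences into terms which no local counterterm can remove.

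The problem has a long history. Christ and Lee \cite{CL} found that operator ordering adds terms of order $\hbar^2$ to the Hamiltonian. Cheng and Tsai \cite{CT} and Doust \cite{Doust} recovered these terms from the energy integrals, and Doust analyzed the energy divergences at fixed spatial momenta to all orders. The difficulty of combining this analysis with renormalization was pointed out in \cite{DT}. Zwanziger \cite{Zw} derived from Ward identities the form which the renormalization should have, in particular the invariance of $gA_0$. Baulieu and Zwanziger \cite{BZ} showed that gauges which interpolate between the Landau and the Coulomb gauge are renormalizable, and argued that the Coulomb limit is finite because closed instantaneous loops cancel in pairs. In \cite{NIK} this cancellation was shown to be compatible with the counterterms. These arguments concern the linear energy divergences. They give no estimates for the logarithmic ones in the presence of divergent subgraphs. Andra\v{s}i and Taylor studied this question at three loops. They first reached a negative conclusion \cite{AT1}, then corrected it and found cancellations in all their examples \cite{AT2}. They conjectured that this is a general property and noted that a general proof is missing.

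Another approach is the split dimensional regularization of Leibbrandt and Williams \cite{LWi}, in which time and space are given separate complex dimensions. It assigns a value to every single graph. Heinrich and Leibbrandt \cite{HL} argued that no pole occurs at time dimension one, and verified that the leading pole of the two loop quark self-energy is local. To our knowledge, the locality of the divergences to all orders has not been proved in this or any other regularization.

In this paper we prove the renormalizability to all orders (Theorems \ref{main} and \ref{quarks}). We use split dimensional regularization, and we continue the number of time components of the gauge field together with the dimension of time, so that gauge invariance is preserved. Infrared problems and the residual gauge freedom are removed by twisted boundary conditions \cite{tH}. The renormalization constants do not depend on the volume.

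We first write the Coulomb gauge field as a gauge invariant functional of the field in the Feynman gauge, as in the dressing constructions of \cite{LM,Ans}. This functional is a sum of trees with instantaneous lines, so closed instantaneous loops never occur. In this respect it resembles the gradient flow as analyzed by L\"uscher and Weisz \cite{LWe}. We then restrict all Schwinger parameters to an interval $(0,L)$ and use a flow equation in $L$ \cite{Pol}, in which the trees are treated like the effective force of \cite{Duch}. From Costello \cite{Cos} we take the principle that a divergence which does not depend on $L$ is local.

The new point is the choice of amplitudes for which the induction closes. By cutting instantaneous lines one obtains pieces which are disconnected in space but share several time arguments. Their amplitudes are distributions in time and cannot simply be multiplied. We therefore include such configurations in the induction as objects in their own right. Their power counting leaves only two marginal cases, and both are free of poles for elementary reasons. The remaining counterterms are local, and Ward identities reduce them to two constants.

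\section{Nonrenormalized Green functions}
\subsection{Split dimensional regularization}\label{split}
We work on the euclidean space $\RR^\nu\times\RR^d$ with momenta $q=(q_0,\bq)$. The physical values are $\nu=1$ and $d=3$. Latin indices are spatial, the index $0$ stands for any of the $\nu$ time directions, and $\Delta=\pa_i\pa_i$. The fields take values in $\g=\mathfrak{su}(N)$.

Besides infinite volume we consider the theory \emph{on the torus}. There three spatial directions have period $l$, and the fields are periodic up to conjugation with matrices $\Gamma_1,\Gamma_2,\Gamma_3$, where $\Gamma_1\Gamma_2=e^{2\pi i/N}\Gamma_2\Gamma_1$ and $\Gamma_3=1$. No nonzero element of $\g$ commutes with both $\Gamma_1$ and $\Gamma_2$. Hence the three discrete momentum components of every mode form a vector of length at least $m_0>0$. The colour factors are periodic functions of these components.

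By an \emph{integrand} we mean a finite sum of terms
\be\label{integrand}
\int\prod_e d\al_e\; P(k,p,\al)\,\exp\Big(-\sum_e\al_e(\bq_e^2+\eta_e\,q_{e0}^2)\Big)\,,\qquad 0\le\eta_e\le1\,.
\ee
The line momenta $q_e$ are integer combinations of loop momenta $k$ and external momenta $p$. Each $\al_e$ is either fixed or integrated over $(0,L_e)$, where $L_e=\infty$ is allowed only on the torus. The polynomial $P$ is built from the temporal and spatial scalar products of momenta and external polarizations, and its coefficients are polynomials in $\nu$ and $d$. The external vectors lie in a fixed space $\RR^n\oplus\RR^n$, with $n$ arbitrary.

For fixed $\al$ and large integer dimensions, the integral over $k$ with the measure $dk/(2\pi)^{\nu+d}$ is
\be\label{gauss}
(\det4\pi M_t)^{-\nu/2}(\det4\pi M_s)^{-d/2}\,e^{-\Phi(\al,p)}\,Q\,.
\ee
Here $M_t$ and $M_s$ are the matrices of the quadratic forms in $k_0$ and $\mathbf k$, $\Phi\ge0$, and $Q$ is a polynomial in $\al,p,\nu,d$ and the entries of $M_t^{-1},M_s^{-1}$. We use \eqref{gauss} as the definition for complex $\nu,d$, and give it the value $0$ if one of the determinants vanishes. On the torus the discrete components are summed over and $d$ is replaced by $d-3$ for the others. The integral over $\al$ is denoted by $\Ical(I)$, where $I$ is the integrand.

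\begin{lemma}\label{calculus}
For $\re\nu$ and $\re d$ sufficiently negative, $\Ical(I)$ converges absolutely and is holomorphic in $\nu,d$. It may be differentiated under the integral with respect to $\eta_e\in[0,1]$, and it does not depend on the routing of the loop momenta. Moreover, it depends only on the function of $k$ and $p$ which $I$ defines in large integer dimensions. It vanishes if some loop momentum occurs only in the polynomials $P$.
\end{lemma}

The proof is given in Appendix \ref{app}. Gaussian expectation values are now defined by summing over Wick contractions and applying $\Ical$. By the lemma, every identity between integrands remains true after integration. In particular a kinetic operator may be cancelled against a propagator. We always derive such identities in very negative dimensions, order by order, and then continue them analytically.

\subsection{The Coulomb gauge and the main theorem}
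Let $\pa^\eta=(\eta\pa_0,\pa_i)$ and $D=\pa+[A,\cdot\,]$. We consider the weight $e^{-S_{\eta,\xi}/g_0^2}$ with
\be\label{family}
S_{\eta,\xi}=\int\Big(\tfrac14F_{\mu\la}F_{\mu\la}+ib\,\pa^\eta_\mu A_\mu+\tfrac\xi2b^2+\pa^\eta_\mu\bar c\,D_\mu c\Big)\,.
\ee
Thus $A$ is $g_0$ times the canonically normalized field. The propagators have the denominators $q^2$ and $\bq^2+\eta q_0^2$, so all graphs on the torus are of the form \eqref{integrand}. The Coulomb gauge is the case $\eta=\xi=0$. Its nonvanishing gluon propagators are
\[
\frac{g_0^2}{q^2}\Big(\de_{ij}-\frac{q_iq_j}{\bq^2}\Big)\qquad\text{and}\qquad\frac{g_0^2}{q^2}\Big(\de_{00'}+\frac{q_0q_{0'}}{\bq^2}\Big)\,,
\]
and the second one equals $g_0^2/\bq^2$ for $\nu=1$.

Let $M[A]=-\pa_iD_i$. An open ghost line is, up to a factor $g_0^2$, the kernel of $M[A]^{-1}$. All Green functions of gluons and ghosts are therefore given by the connected Coulomb gauge expectation values on the torus
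\be\label{green}
\Gcal_{n_s,n_t,n_g}=\big\langle\,\underbrace{A_i;\dots;A_j}_{n_s};\underbrace{A_0;\dots;A_0}_{n_t};\underbrace{M^{-1};\dots;M^{-1}}_{n_g}\,\big\rangle\,.
\ee
We take them in momentum space, with the overall delta function removed. They are formal power series in $g_0^2$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The coefficients of $\Gcal_{n_s,n_t,n_g}$ extend to meromorphic functions of $(\nu,d)\in\CC^2$ which have no pole along the line $\nu=1$.
\item[(ii)] There are formal power series $Z_g=1+O(\hbar)$ and $Z=1+O(\hbar)$ such that for $\nu=1$, $d=3-2\ep$ and $g_0^2=\hbar Z_g$ all coefficients in $\hbar$ of all the functions
\[
Z^{\,n_s-n_g}\,\Gcal_{n_s,n_t,n_g}
\]
are regular at $\ep=0$. Their values at $\ep=0$ are smooth in the energies and polynomially bounded in the energies and momenta. The higher coefficients of $Z_g$ and $Z$ are pure poles in $\ep$ and do not depend on $l$, and $Z_g$ is the minimal subtraction constant of the Feynman gauge.
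\end{enumerate}
\end{theorem}

Here $\hbar$ is the square of the renormalized coupling, and a pure pole is a polynomial in $1/\ep$ without constant term. No factor accompanies $A_0$, which is the nonrenormalization statement of \cite{Zw}. The one loop propagators of \cite{WR} agree with the theorem and give $Z_g=1-\frac{11}3x$ and $Z=1+\frac43x$, with $x=\hbar N/(16\pi^2\ep)$.

\subsection{The Coulomb gauge field as an invariant functional}
Let $A^h=h^{-1}Ah+h^{-1}\pa h$. For $h=e^\theta$ we have $A_i^h=\pa_i\theta+A_i+\dots$, where the omitted terms are at least quadratic and contain $\theta$. Since $\Delta$ is invertible on the torus, the equation $\pa_iA^h_i=0$ has a unique solution $\theta[A]$ as a formal power series in $A$ without constant term. We write $A^C$ for the corresponding field $A^h$. By uniqueness it is gauge invariant.

\begin{proposition}\label{dress}
For $\re\nu$ and $\re d$ sufficiently negative, a coefficient of \eqref{green} does not change if $A$ is replaced by $A^C$ and the expectation value is computed in any of the gauges \eqref{family}.
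\end{proposition}
\begin{proof}
Consider the BRST operator $sA=Dc$, $sc=-\frac12[c,c]$, $s\bar c=ib$, $sb=0$. By Wick's theorem and Lemma \ref{calculus} we may integrate by parts. The Jacobian term is the integral of a polynomial and vanishes, so $\langle sX\rangle=0$ for every $X$. The derivatives of $S_{\eta,\xi}$ with respect to $\eta$ and $\xi$ are $s$-exact, and $sA^C=0$. Hence the expectation value of a function of $A^C$ is independent of $\xi$ and of $\eta\in[0,1]$.

Now let $\eta=\xi=0$. Solving for $\theta[A]$ by iteration, we see that every term of $A^C-A$ contains a factor $\pa_iA_i$. In the Coulomb gauge this factor can be contracted only with $b$, which occurs in no vertex. So $A^C$ may be replaced by $A$.
\end{proof}

\section{Renormalized amplitudes}
\subsection{Graphs with instantaneous lines}\label{graphs}
From now on we work in the Feynman gauge, with fields $\ph=(A,c,\bar c)$ and free action $S_0=\int(\frac12\pa_\mu A_\la\pa_\mu A_\la+\pa_\mu\bar c\,\pa_\mu c)$. It is invariant under $s_0A=\pa c$, $s_0c=0$, $s_0\bar c=\pa_\mu A_\mu$.

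Let $z_1,z_2,z_3,Z$ be series of the form $1+O(\hbar)$, and let $\Psi(\theta)=\theta+O(\hbar)$ be an $\Ad$-equivariant formal power series. We put $h=e^{\Psi(\theta)}$ and
\be\label{sym}
\begin{gathered}
sA=z_3(\pa c+z_2[A,c])\,,\quad sc=-\tfrac12z_2z_3[c,c]\,,\quad s\bar c=\pa_\mu A_\mu\,,\quad sh=-z_2z_3\,ch\,,\\
S=\int\Big(\tfrac{z_1}4F(z_2A)^2+\tfrac12(\pa_\mu A_\mu)^2+\pa_\mu\bar c\;sA_\mu\Big)\,,\\
a_i=Z\,(z_2A)^h_i\,,\qquad a_0=(z_2A)^h_0\,.
\end{gathered}
\ee
For a $\g$-valued function $\zeta$ of time alone we also define a derivation $\rho_\zeta$ by $\rho_\zeta h=h\zeta$ and $\rho_\zeta\ph=0$. Then
\be\label{classical}
sS=0\,,\qquad s^2A=s^2\theta=0\,,\qquad sa_\mu=0\,,\qquad\rho_\zeta a_\mu=[a_\mu,\zeta]+\pa_\mu\zeta\,.
\ee
We encode these definitions in $a_0$ and the quantities
\[
V=S-S_0\,,\qquad u=s\ph-s_0\ph\,,\qquad\sigma=s\theta\,,\qquad r\zeta=\rho_\zeta\theta\,,\qquad J_i=a_i-\pa_i\theta\,.
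\]
We call such a collection $(V,u,\sigma,r,J,a_0)$ \emph{symmetric data}.

More generally, by \emph{data} we mean any $\Ad$-equivariant collection which agrees with this one at order $\hbar^0$ and has the following form. We assign the dimensions $[\theta]=[c]=0$, $[A]=[\pa]=1$ and $[\bar c]=2$. Then $V$ is the integral of a local polynomial in $\ph$ of dimension $4$ and ghost number $0$. The components $u_A$ and $u_c$ are local polynomials in $\ph$ of dimensions $1$ and $0$ and ghost numbers $1$ and $2$, and $u_{\bar c}=0$. These are covariant under $O(\nu+d)$. Finally, with a dot denoting $\pa_0$,
\be\label{form}
J_i=X(\theta)A_i+Y(\theta)\pa_i\theta\,,\quad a_0=X'(\theta)A_0+Y'(\theta)\dot\theta\,,\quad\sigma=R(\theta)c\,,\quad r=r(\theta)\,,
\ee
where all coefficients are formal power series with values in $\mathrm{End}\,\g$.

For $L>0$ we define the Fourier multipliers
\[
K_L=e^{-Lq^2}\,,\qquad C_L=\int_0^LK_\al\,d\al\,,\qquad H_L=e^{-L\bq^2}\,,\qquad G_L=\int_0^LH_\al\,d\al\,.
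\]
We express $\theta$ through $A$ and an external field $\vt$ by iterating
\be\label{tree}
\theta=\vt+G_L\pa_iJ_i\,,\qquad\dot\theta=\dot\vt+G_L\pa_i\dot J_i\,.
\ee
Let $E_L$ be the operator which sums over all Wick contractions of $\ph$ with the propagator $\hbar C_L$. Omitting vacuum graphs, we put
\[
V_L=-\hbar\log E_Le^{-V/\hbar}\,,\qquad\ev{O}=e^{V_L/\hbar}E_L\big(Oe^{-V/\hbar}\big)\,,
\]
and we write $\ev{O;O'}$ for the connected part of $\ev{OO'}$. These are functionals of $\ph$ and $\vt$.

We need a class of graphs somewhat larger than the one which occurs in these expressions. A \emph{root} is one of the composite fields
\[
u_A,\ u_c,\qquad J_i,\ \sigma,\ r,\qquad a_0,\ \dot J_i,\ \dot\sigma,\ \dot r\,.
\]
The last four carry a time index and are called \emph{odd}. By \eqref{tree} a root expands into \emph{trees}, whose further vertices are monomials of $J$ or $\dot J$ and whose \emph{instantaneous lines} are $G_L\pa_i$. The legs of a tree are $\vt$, $\dot\vt$ or components of $\ph$. The tree of an odd root has exactly one leg of the kind $\dot\vt$, $\dot A_i$, $\dot c$ or $A_0$. We call the root \emph{closed} in the first case and \emph{open} in the other three.

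A \emph{graph} consists of trees and of vertices from $V$, with some of the $\ph$-legs joined by \emph{bulk lines} $C_L$. In addition the trees are partitioned into \emph{blocks}, and all trees of a block are evaluated at the same time. We impose three conditions:
\begin{enumerate}
\item[(a)] A block contains at most one open root.
\item[(b)] A root $u_A$ or $u_c$ is alone in its block.
\item[(c)] The \emph{time graph}, obtained by shrinking each block to a single vertex, is connected.
\end{enumerate}
The graph itself may have several connected components, and we denote their number by $\kappa$. Spatial momenta flow through the graph, and energies flow through the time graph. The \emph{order} of a component is its number of loops plus the powers of $\hbar$ in its vertices. The order $\ell$ of a graph is the sum over its components.

The \emph{type} $\tau$ of a graph specifies its roots and blocks, its external legs, the trees to which the legs $\vt,\dot\vt$ belong, the distribution of roots and legs among the components, and the order of each component. The \emph{amplitude} $W_{\tau,L}(p)$ is the sum of all graphs of type $\tau$, with the usual signs and symmetry factors. We remove one delta function for the energy and one for the spatial momentum of each component. The variables $p$ are the spatial momenta of all roots and legs and the energies of the blocks and of the $\ph$-legs. The energy of a leg $\vt$ or $\dot\vt$ is counted with its block. For $\kappa=1$, the amplitudes with no root, one root and two roots are the kernels of $V_L$, $\ev O$ and $\hbar^{-1}\ev{O;O'}$. The last one is taken at equal times if the two roots share a block.

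To organize the induction we give a vertex, or a component, of order $\ell$ the \emph{weight}
\be\label{weight}
w=4\ell-4+2n_\ph+n_\vt+3n_J+5n'\,.
\ee
Here $n_\ph$ counts the $\ph$-legs, $n_\vt$ the other legs, $n_J$ the roots $J$ and $\dot J$, and $n'$ the other roots. A monomial of a composite field counts as having that field as its root. The two ends of any line contribute $4$, so the weight of a component is the sum of the weights of its vertices. Every vertex has $w\ge1$, because at order $\hbar^0$ the functional $V$ is at least cubic and $J$ has no term linear in $\theta$ alone. Hence each type contains finitely many graphs. The \emph{size} of a type is the sum of the positive integers $2w+2\ell-1$ over its components.

\subsection{Absence of energy divergences}
We call a function of $(\nu,d,p)$ \emph{tempered} if it has the following property locally in $(\nu,d)\in\CC^2$. After multiplication by finitely many affine functions of $(\nu,d)$, none of them a multiple of $\nu-1$, it is holomorphic in $(\nu,d)$ and smooth in the continuous components of $p$, and each derivative is polynomially bounded in $p$, uniformly in $(\nu,d)$. A tempered function can be restricted to $\nu=1$, $d=3-2\ep$, where it is meromorphic in $\ep$.

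\begin{proposition}\label{mero}
For data with constant coefficients every amplitude is tempered, locally uniformly in $L>0$, both in infinite volume and on the torus. If the two are evaluated on the same external modes, the Laurent coefficients of their difference at $\nu=1$, $\ep=0$ tend to zero as $L\to0$.
\end{proposition}
\begin{proof}
We first discard the graphs in which a leg $\dot A_i$ of a block is joined to a leg $A_j$ of the same block by a single line, possibly interrupted by two-leg vertices of $V$. The energy of this line flows through no other line, and the integrand is odd in it. So these graphs vanish for all values of the $\al_e$.

For the other graphs we use Hepp sectors \cite{Hepp,BM}, at first in infinite volume. In the sector $\al_1\le\dots\le\al_E\le L$ we put $\sqrt{\al_j}=\sqrt L\,\la_j\cdots\la_E$ with $\la\in[0,1]^E$. The measure becomes a multiple of $\prod_j\la_j^{2j-1}d\la_j$. Let $\gamma_j$ consist of the first $j$ lines. Let $\ell_j$ be its number of loops, and let $k_j$ be the number of loops which its bulk lines form in the time graph.

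We choose a spanning forest by going through the lines in order and omitting each line $f$ which closes a cycle. We take the momenta of the omitted lines as loop momenta and write $\bq_f=v_f/\sqrt{\al_f}$. The momentum $\bq_f$ flows through a cycle contained in $\gamma_f$. Hence every $\sqrt{\al_e}\,\bq_e$ is a polynomial in $\la$, $v$ and $\sqrt Lp$, and $\sum_e\al_e\bq_e^2\ge\sum_fv_f^2$. We treat the energies in the same way, using the time graph. After expanding the vertices and performing the Gaussian integrals we obtain a finite sum of powers of $L$ times integrals
\be\label{sector}
\int_{[0,1]^E}\prod_j\la_j^{e_j-1}\,F(\la,\sqrt Lp,\nu,d)\,d\la\,,\qquad e_j=2j-\nu k_j-d\,\ell_j-m_j-m_j'\,.
\ee
The function $F$ is smooth in $\la$ and $p$ and entire in $\nu,d$, with derivatives polynomially bounded in $p$. The integer $m_j'$ comes from the spatial momenta in the vertices and vanishes if $\ell_j=0$. The integer $m_j$ is at most the number of \emph{energy factors}, that is factors $q_{e0}$ in the vertices, for which $e$ lies on a cycle of $\gamma_j$ in the time graph. Integration by parts continues \eqref{sector} meromorphically, with poles only where some $e_j$ is a nonpositive integer. It remains to show that $e_j\ge1$ if $\nu=1$ and $\ell_j=0$.

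Each line of $\gamma_j$ which does not lie on a cycle of $\gamma_j$ in the time graph contributes $2$ to $e_j$. This includes all instantaneous lines. Consider a connected part of the remaining lines in the time graph. Let it have $E'$ lines and $V'$ vertices, of which $V_2$ are two-leg vertices of $V$. A two-leg vertex has at most two energy factors. Any other vertex of $V$ has at most one by dimension, and a block has at most one by (a) and (b). The contribution of this part to $e_j$ is therefore at least
\[
2E'-(E'-V'+1)-(V'+V_2)=E'-V_2-1\,.
\]
Here $E'-V_2\ge1$ is the number of lines which remain when the two-leg vertices are suppressed. The contribution can be zero only if there is one such line, which begins and ends at the same vertex of the time graph and has an energy factor at one end. Since $\ell_j=0$, this vertex is a block, and the energy factor comes from a leg $\dot A_i$ or $\dot c$ of its open root. No tree has a leg $\bar c$, and by (a) the block has no leg $A_0$. So the graph is one of those which we discarded. This proves $e_j\ge1$.

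On the torus we apply Poisson summation to the loop momenta. This gives a sum over $x_f\in l\ZZ^3$ of infinite volume integrals, with a factor $e^{ix_f\bq_f}$ and a holonomy matrix inserted on each line $f$. The term $x=0$ is the infinite volume amplitude. In the other terms the integral over $v$ is the Fourier transform of a Schwartz function, evaluated at the points $x_f/\sqrt{\al_f}$. If $\al_f$ depends on $\la_j$, then $\sqrt{\al_f}\le\sqrt L\la_j$. A derivative in $\la$ therefore costs at most a power of $\max_f|x_f|/\sqrt{\al_f}$. Hence the sum over $x\ne0$ is again of the form \eqref{sector}, with a smooth $F$ which tends to zero, together with its derivatives, faster than any power of $L$.
\end{proof}

\subsection{Locality of the counterterms}
We say that a line is \emph{attached} to an amplitude, or to a product of two amplitudes, when the following operation is performed. Two ends, which are legs or roots, are given opposite momenta $\pm q$. The result is multiplied by $K_L(q)$ or $H_L(q)$ and by a polynomial in $q$, the indices are contracted, and one integrates over those parts of $q$ which are not fixed by the conservation laws. The factor $H_L$ is used only within a block, where there is no energy to integrate over.

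In Appendix \ref{app} we express the contraction and the integral in complex dimension as operations on functions, which are entire in the dimension and continuous on Schwartz functions. Thus attaching a line preserves temperedness and creates no new poles.

\begin{lemma}\label{flow}
The derivative $\pa_LW_{\tau,L}$ is a finite linear combination of terms obtained by attaching a line to an amplitude, or to a product of two amplitudes, of smaller size and of no larger order.
\end{lemma}
\begin{proof}
The derivative is the sum over graphs with one marked line at $\al=L$. We cut this line. If it is a bulk line, we obtain two new $\ph$-legs. The time graph either stays connected or falls into two parts, and in the second case the amplitude factorizes.

If the line is instantaneous, we obtain a new leg $\vt$ and a new root $J$, or a new leg $\dot\vt$ and a new root $\dot J$. We put the new root into the block of the old one, so the time graph does not change. Condition (a) is preserved: in the second case the old root is now closed, and the new one is open only if the old one was.

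Conversely, joining the two marked ends of any graph, or pair of graphs, of the resulting types gives a graph of type $\tau$ with a marked line. Cutting preserves the total weight. It either lowers the order by one or raises the number of components by one, so the total size decreases.
\end{proof}

For the rest of this section we work in infinite volume at $\nu=1$, $d=3-2\ep$. The amplitudes are polynomials in the coefficients of the data, and we now allow these coefficients to be polynomials in $1/\ep$. An amplitude is \emph{finite} if it has no pole at $\ep=0$. By Cauchy's formula its polynomial bounds are then uniform near $\ep=0$, so attaching a line to finite amplitudes gives a finite result.

Let a type have $n_b$ blocks. For a root let $D$ be its dimension, reduced by $1$ if it is closed. Then $D=2$ for an open root $\dot J$, and $D\le1$ for all other roots. We define
\be\label{omega}
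\omega=1+3\kappa-n_b-\sum_{\text{roots}}(3-D)-\sum_{\ph\text{-legs}}[\ph]\,.
\ee
This is the mass dimension of the amplitude at $\ep=0$. Indeed, the removed delta functions have dimension $-1-3\kappa$, and the test function of a block is integrated over one time and over one point of space for each root. Since all vertices are homogeneous, a graph with $k$ loops satisfies
\be\label{scaling}
W_L(p)=L^{-\omega/2+k\ep}\,W_1(\sqrt L\,p)\,.
\ee

A type is \emph{basic} if $\kappa=1$ and it has either no root or a single root without a dot. We say that the data are \emph{normalized} in order $\ell$ if, for each basic type of this order, the homogeneous Taylor term of degree $\omega$ of $W_{\tau,1}$ at $p=0$ has no pole.

\begin{lemma}\label{norm}
For $\ell\ge1$, any data can be normalized in order $\ell$ by adding pure poles to their terms of order $\hbar^\ell$.
\end{lemma}
\begin{proof}
The Taylor terms are $\Ad$-equivariant and covariant under time reflection and under $O(n)$ for every $n$. Without a root, or with a root $u$, they are covariant under $O(1+n)$. So they are built from scalar products. By \eqref{omega} and the conservation of ghost number, they have the form of the vertices of the data. In particular, for the roots $J,a_0,\sigma,r$ they have the form \eqref{form}.

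A basic amplitude is the sum of the vertex of its own type and of graphs whose vertices have smaller weight. We can therefore remove the poles successively, in the order of increasing weight.
\end{proof}

\begin{proposition}\label{local}
If the data are normalized in all orders up to $\ell$, then all amplitudes of order at most $\ell$ are finite for all $L$.
\end{proposition}
\begin{proof}
We use induction on the size, and among the types of a given size we treat the basic ones first. By Lemma \ref{flow} and the induction hypothesis, the pole part of $W_{\tau,L}$ does not depend on $L$. By \eqref{scaling} each of its coefficients has the form
\[
P(p)=L^{-\omega/2}\sum_j(\log L)^jF_j(\sqrt L\,p)\,,
\]
with finitely many smooth functions $F_j$. We expand the right hand side for $L\to0$. By the uniqueness of asymptotic expansions, $P$ is a homogeneous polynomial of degree $\omega$, and $P=0$ if $\omega<0$.

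If $\tau$ is basic, $P$ vanishes by the normalization. If $\tau$ has a single dotted root, its amplitude is obtained from a basic one of the same size. One multiplies by the energy of the block if the root is open, and renames a leg $\vt$ as $\dot\vt$ if it is closed.

Suppose next that $\kappa\ge2$ and that some component has only one root. In the time graph this component meets the rest in a single vertex. The amplitude is then the product of two amplitudes of smaller size, and so it is finite.

In the remaining cases each component has at least two roots, so the number of roots is $n_r\ge2\kappa$. Let $n_o$ be the number of open roots $\dot J$. By (a) we have $n_o\le n_b$, and \eqref{omega} gives
\[
\omega\le1+3\kappa-n_b-2n_r+n_o\le(1-\kappa)-(n_b-n_o)\le0\,.
\]
Equality requires $\kappa=1$, $n_r=2$ and $n_o=n_b$, and excludes external legs $A$. Then $P$ is a constant, and there are two possibilities.

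If $n_b=2$, both roots are open roots $\dot J$, each alone in its block. The amplitude contains the energy of a block as a factor, so it vanishes at $p=0$.

If $n_b=1$, exactly one root is open. The substitution $q_0\to-q_0$, $A_0\to-A_0$ changes the sign of the vertex which carries its leg $\dot A_i$, and leaves all other vertices and all lines unchanged. Again the amplitude vanishes at $p=0$. In both cases $P=0$.
\end{proof}

\section{Ward identities and renormalization}
\subsection{Ward identities at scale $L$}
It remains to show that normalized data can be chosen symmetric. For this we need the quantum counterparts of \eqref{classical}. We obtain them by commuting the free field equation through the contraction operator $E_L$. This is the way in which the quantum BV operator is derived in \cite[Sect.~2]{FR}, and at finite $L$ it leads to equations of the type used in \cite{Cos}. We stay in infinite volume and suppress Koszul signs. A dot between two factors includes the integration over spacetime. For a functional $Y$ with values in the space of fields $\ph$ we put
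\[
\Dcal_LY=\hbar\,\dv(K_LY)-K_LY\cdot\fd{V_L}{\ph}-Y\cdot\fd{S_0}{\ph}\,,
\]
where $\dv$ is the trace of the derivative with respect to $\ph$.

\begin{proposition}\label{ward}
For symmetric data let $O$ be one of $sA$, $\sigma$, $a_\mu$, and let $y=H_L(r\zeta)-[H_L\theta-\vt,\zeta]$. Then
\begin{gather}
s_0V_L=\Dcal_L\ev u\,,\qquad\fd{V_L}{\bar c}=-\pa_\mu\ev{u_{A_\mu}}\,,\label{W1}\\
\Big(s_0+K_L\ev u\cdot\fd{}{\ph}+H_L\ev\sigma\cdot\fd{}{\vt}\Big)\ev O+\frac1\hbar\Dcal_L\ev{u;O}+\Big\langle H_L\sigma;\fd O\vt\Big\rangle_L=0\,,\label{W2}\\
\ev y\cdot\fd{\ev{a_\mu}}{\vt}+\Big\langle y;\fd{a_\mu}{\vt}\Big\rangle_L=[\ev{a_\mu},\zeta]+\pa_\mu\zeta\,.\label{W3}
\end{gather}
These identities hold in particular at $\nu=1$.
\end{proposition}
\begin{proof}
Since $1+\Delta G_L=H_L$, equation \eqref{tree} can be written as $\vt=H_L\theta-G_L\pa_ia_i$. From \eqref{classical} we obtain $s\vt=H_L\sigma$ and $\rho_\zeta\vt=y$. In the variables $(\ph,\vt)$ we therefore have
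\[
s=s'+H_L\sigma\cdot\fd{}{\vt}\,,\qquad s'=s_0+u\cdot\fd{}{\ph}\,,\qquad\rho_\zeta=y\cdot\fd{}{\vt}\,.
\]
Now \eqref{W3} is the expectation value of the last identity in \eqref{classical}. The second equation in \eqref{W1} is the expectation value of $\de V/\de\bar c=-\pa_\mu u_{A_\mu}$.

Let $X=Oe^{-V/\hbar}$. Wick's theorem and $q^2C_L=1-K_L$ give
\[
E_L\Big(u\cdot\fd{S_0}{\ph}\,X\Big)=E_L(uX)\cdot\fd{S_0}{\ph}+\hbar\,E_L\Big(u\cdot\fd X\ph\Big)-\hbar\,\dv\big(K_LE_L(uX)\big)\,.
\]
The term $\dv\,u$ without a factor $K_L$ is absent by Lemma \ref{calculus}. The operator $s_0$ commutes with $E_L$, and $sS=0$ means $s'V=-u\cdot\de S_0/\de\ph$. Applying $E_L$ to $s'X$ we find
\[
\hbar\ev{s'O}=\hbar\,s_0\ev O-(s_0V_L)\ev O+\Dcal_L\ev{uO}\,.
\]
For $O=1$ this is the first equation in \eqref{W1}. For the other choices of $O$ we separate the connected parts and use $sO=0$, which gives \eqref{W2}.

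All terms are built from amplitudes. An insertion of one of the linear fields $c$, $\theta$ reduces to an amplitude times $C_L$ or $G_L\pa_i$. In the terms with $\dv$, a line $K_L$ is attached. In the connected terms with $\de/\de\vt$, a line $H_L$ is attached to a block with two roots. For $O=a_0$ the derivative may act on the leg $\dot\vt$, and then the other root acquires a dot. In that case $a_0$ is closed, so (a) holds. Hence all terms are tempered, and the identities continue to $\nu=1$.
\end{proof}

\subsection{Structure of the counterterms}
\begin{proposition}\label{stable}
There are symmetric data which are normalized in all orders, and for which the coefficients of positive powers of $\hbar$ in $z_1,z_2,z_3,Z,\Psi$ are pure poles.
\end{proposition}
\begin{proof}
In order $0$ there are no poles. Suppose that symmetric data are normalized in the orders below $\ell$. By Lemma \ref{norm} there are pure poles $\tilde V,\tilde u,\tilde\sigma,\tilde r,\tilde J_i=\tilde a_i,\tilde a_0$ whose addition at order $\hbar^\ell$ normalizes the data in order $\ell$. It suffices to show that they form a tangent vector to the family \eqref{sym} at its classical point. A change of the parameters at order $\hbar^\ell$ then completes the induction step.

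By Proposition \ref{local} the amplitudes of the symmetric data are finite below order $\ell$. In order $\ell$ their pole part is minus the sum of the graphs without loops which have one vertex with a tilde and otherwise only classical vertices.

We take the pole part of \eqref{W1}--\eqref{W3} at order $\hbar^\ell$. The terms with $\dv$ and the connected terms with $\de/\de\vt$ contain only amplitudes of lower order, so they are finite. In the other terms each root is alone in its block. The graphs which contribute to their pole part thus involve no integration, and each of their lines gives a factor $O(L)$. In the limit $L\to0$ only the graphs without lines survive. What remains is the statement that the quantities with a tilde satisfy the linearization of \eqref{classical}, together with $\de\tilde V/\de\bar c=-\pa_\mu\tilde u_{A_\mu}$.

Tangent vectors to \eqref{sym} satisfy the same linear equations, so we may subtract them successively. In the following $s$, $\rho_\zeta$, $h$ and $a_\mu$ are the classical ones. The first two steps are the familiar ones of covariant gauges \cite{ZJ}.

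\emph{Step 1.} An equivariant antisymmetric map $\g\times\g\to\g$ is a multiple of the bracket, so $\tilde u_c$ is a multiple of $[c,c]$. By varying $z_2$ and $z_3$ we remove $\tilde u_c$ and the term $\pa c$ of $\tilde u_A$. Then $\tilde u_A=B(A,c)$ is bilinear. The part of the linearized equation $s^2A=0$ which does not contain $A$ is $B(\pa c,c)=0$. Hence $\tilde u=0$.

\emph{Step 2.} Now $\tilde V$ depends only on $A$, and $s\tilde V=0$. Its quadratic part is invariant under $A\to A+\pa c$. It is therefore a multiple of the quadratic part of $\int F^2$, and we remove it by varying $z_1$. Suppose that a nonzero remainder is left. The Euler-Lagrange derivative of its part of lowest degree is invariant under $A\to A+\pa c$, so it is a polynomial of degree at least two in $\pa_\mu A_\la-\pa_\la A_\mu$ and its derivatives. This is impossible, since it has dimension $3$. Hence $\tilde V=0$.

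\emph{Step 3.} Let $h\beta$ be the variation of $h$ induced by the variation $\tilde\sigma$ of $\theta$. Then $\beta$ is $\g$-valued and linear in $c$, and the linearization of $s^2h=0$ reads
\[
0=s(h\beta)+ch\beta=h\,s\beta\,.
\]
Under the identification $c=-dh\,h^{-1}$, the operator $s$ acts on functions of $\theta$ and $c$ as the exterior derivative. By the formal Poincar\'e lemma, $\beta=sf$ for a unique series $f(\theta)$ with $f(0)=0$. By uniqueness $f$ is equivariant. The change of parametrization $h\to h\,e^{-\hbar^\ell f(\theta)}$ produces exactly this $\tilde\sigma$. So by varying $\Psi$ we achieve $\tilde\sigma=0$.

\emph{Step 4.} Now $s\tilde a_\mu=0$. By \eqref{form} we can write $\tilde a_i=X(\theta)a_i+Y(\theta)\pa_i\theta$. The coefficient of $\pa_ic$ in $s\tilde a_i$ is $YR$, and $R$ is invertible. So $Y=0$, and then $sX=0$. Thus $X$ is constant, and by Schur's lemma it is a number. We remove it by varying $Z$, so that $\tilde a_i=0$. In the same way $\tilde a_0=z_0a_0$ with a number $z_0$.

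\emph{Step 5.} Let $h\chi$ be the variation of $h$ induced by $\tilde r\zeta$. The linearization of the last identity in \eqref{classical} for $\mu=i$ is $[a_i,\chi]+\pa_i\chi=0$. This holds for all $A$, and $\g$ has no centre. Hence $\chi=0$ and $\tilde r=0$. For $\mu=0$ the linearization now reads
\[
0=z_0\big(\rho_\zeta a_0-[a_0,\zeta]\big)=z_0\,\pa_0\zeta\,.
\]
Therefore $z_0=0$, and nothing is left.
\end{proof}

\subsection{Proof of the main theorem}
We pass to the torus. For the data of Proposition \ref{stable} all amplitudes are finite there as well. Indeed, by induction on the size and Lemma \ref{flow}, the pole part of an amplitude does not depend on $L$. By Propositions \ref{mero} and \ref{local} it tends to zero as $L\to0$.

Next we let $L\to\infty$. On the torus $\bq^2\ge m_0^2$ on every line. For $L\ge1$ the Schwartz seminorms of $K_L$, and those of $H_L$ as a function of $\bq$, are therefore $O(e^{-Lm_0^2/2})$. Suppose that the amplitudes of smaller size than $\tau$ are tempered uniformly in $L\ge1$. Then by Lemma \ref{flow} the derivative $\pa_LW_{\tau,L}$ satisfies the same kind of bounds with this exponential factor. By induction all amplitudes are tempered uniformly in $L\ge1$ and converge to tempered limits. Their Laurent coefficients at $\ep=0$ converge too, so finite amplitudes have finite limits. In very negative dimensions the limit is the integral $\Ical$ over all $\al_e>0$.

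Take symmetric data, at first with constant coefficients, and put $L=\infty$. Then \eqref{tree} says that
\be\label{gc}
\pa_ia_i=\Delta\vt\,.
\ee
Let $\mathcal A=z_2A$. For $\vt=0$ we conclude that $a_i=Z\mathcal A_i^C$ and $a_0=\mathcal A^C_0$. Moreover $a_i=J_i+\pa_iG_\infty\pa_jJ_j$, so $a_i$ is expressed through the root $J$.

The closed root $a_0$ is the term of $h^{-1}\dot h$ linear in $\dot\vt$, that is, the response $h^{-1}\de h$ to a variation $\de\vt$. Varying \eqref{gc} at $\vt=0$ gives
\[
h^{-1}\de h=Z^{-1}M[\mathcal A^C]^{-1}(-\Delta)\,\de\vt\,.
\]
Hence the connected expectation values of $Z\mathcal A_i^C$, $\mathcal A_0^C$ and $Z^{-1}M[\mathcal A^C]^{-1}$ are, up to bounded multipliers, amplitudes at $L=\infty$ in which each root is alone in its block.

In terms of $\mathcal A$ and rescaled ghosts, $S/\hbar$ is the action $S_{1,\xi}/g_0^2$ with $b$ eliminated, where $g_0^2=\hbar/z_1$ and $\xi=z_1z_2^2$. The two-leg vertices of $V$ reproduce the expansion of its propagators in $\hbar$. By Lemma \ref{calculus} and Proposition \ref{dress}, the amplitudes just described equal $Z^{n_s-n_g}\Gcal_{n_s,n_t,n_g}$ in very negative dimensions.

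The classical data now give part (i) of Theorem \ref{main}. In each order both sides are polynomials in the coefficients of the data. We may therefore continue to $\nu=1$ and insert the data of Proposition \ref{stable}. This gives part (ii) with $Z_g=1/z_1$. The constants were determined in infinite volume, so they do not depend on $l$. Finally, $z_1,z_2,z_3$ consist of pure poles and make the Green functions of the Feynman gauge finite, which characterizes minimal subtraction.\qed

\subsection{Inclusion of quarks}
We add $N_f$ flavours of massless quarks in the fundamental representation. We take $N_f$ to be a multiple of $N$, so that the colour twist can be compensated by a twist of the flavours. We also take the quarks antiperiodic in the third direction, so that they have no zero modes. As usual in dimensional regularization \cite{BM}, an open quark line carries an element of the Clifford algebra, which we expand in antisymmetrized products of $\gamma$-matrices. A closed line gives four times the scalar part.

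\begin{theorem}\label{quarks}
Theorem \ref{main} holds in the presence of these quarks, with one further renormalization factor for each external pair $\psi,\bar\psi$.
\end{theorem}
\begin{proof}
We include $\psi,\bar\psi$ in $\ph$, with dimension $\frac32$ and propagator $-i\gamma_\mu q_\mu C_L$. To \eqref{sym} we add the term $z_4\int\bar\psi\gamma_\mu(\pa_\mu+z_2A_\mu)\psi$ and the transformations $s\psi=-z_2z_3c\psi$, $s\bar\psi=-z_2z_3\bar\psi c$. There are four new roots,
\[
u_\psi\,,\qquad u_{\bar\psi}\,,\qquad Z'h^{-1}\psi\,,\qquad Z''\bar\psi h\,,
\]
all with $D=\frac32$. The first two are alone in their blocks, and the last two count as open in condition (a). The amplitudes are covariant tensors, and Clifford products are finite sums of contractions. So Lemma \ref{calculus}, Proposition \ref{dress} and Lemma \ref{flow} apply as before. Three arguments need a supplement.

In Proposition \ref{mero} we assign the energy factor in the numerator of a quark line to the vertex at which the line ends. A two-leg vertex then has at most two energy factors, and any other vertex of $V$ has at most one. A block with a quark leg has no other open root, so it has at most one energy factor. It has only one quark leg, so no quark line begins and ends on it. The estimate for $e_j$ is unchanged.

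In the last case of Proposition \ref{local}, a quark root takes the place of an open root $\dot J$ in its block. Since $\frac32<2$, we get $\omega<0$ whenever a quark root is present. The same holds for an external quark leg.

In Lemma \ref{norm} the new counterterms have the forms $T(c)\psi$ in $u_\psi$ and $X(\theta)\psi$ in $h^{-1}\psi$, their analogues for $\bar\psi$, and multiples of $\bar\psi\gamma_\mu\pa_\mu\psi$ and $\bar\psi\gamma_\mu A_\mu\psi$ in $V$. By covariance $T$ and $X$ contain no $\gamma$-matrices and are flavour singlets. Identity \eqref{W2} holds for the four new roots, since they are $s$-closed. After Step 1 of Proposition \ref{stable}, the linearization of $s^2\psi=0$ and the equivariance of $T$ give $T([c,c])=0$, so $T=0$. In Step 2, gauge invariance makes the quark part of $\tilde V$ a multiple of the Dirac action, which we remove by varying $z_4$. In Step 4, the equation $s(X(\theta)\psi)=0$ shows that $Xh$ is constant, hence a number, which we remove by varying $Z'$. The fields $\bar\psi$ are treated in the same way.
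\end{proof}

\section{Conclusions and outlook}
We have shown that the Green functions of the Coulomb gauge are multiplicatively renormalizable to all orders. In the pure gauge theory the renormalized fields are $ZA_i$ and $A_0$, a ghost line is divided by $Z$, and the coupling is renormalized as in the Feynman gauge. The result holds for all energies, so it includes the terms supported at equal times. In particular, for the canonically normalized propagators, the combinations $g^2D_{00}$ and $g^2D_{AA}D_{c}^2$ are not renormalized in any order.

Some questions are not answered here. We have kept the spatial volume finite, and the limit $l\to\infty$ is a separate infrared problem. Lemma \ref{calculus} shows that in very negative dimensions our Green functions are the limits of those of the interpolating gauges. We have not shown that the limit $\eta\to0$ commutes with the continuation to the physical dimensions, which would be needed for the form of the conjecture in \cite{AT2}. Nor have we derived the Christ-Lee Hamiltonian from our Green functions. For the applications mentioned in the introduction one would also like to have the corresponding theorem for the lattice regularization. The class of graphs of Section \ref{graphs} and its power counting do not depend on the regularization, so they may be useful there as well.

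\appendix
\section{Appendix}\label{app}
We collect here the two facts on integration in complex dimension which were used in the text.

\begin{proof}[Proof of Lemma \ref{calculus}]
We multiply the integrand by $\exp(-\de\sum k^2)$ with $0<\de\le1$ and denote the resulting integral by $\Ical_\de(I)$. This replaces $M_t$ and $M_s$ by $M_t+\de$ and $M_s+\de$. By Cramer's rule, the factor $Q$ in \eqref{gauss} is bounded by a polynomial in $\al$ and $p$ times a fixed negative power of $\det(M_t+\de)\det(M_s+\de)$. On the torus we split the exponent of the discrete components into two halves. One half gives a factor at most $\exp(-\frac12m_0^2\sum\al_e)$. The sum with the other half is bounded by a polynomial in $\al$, $p$ and the norm of $(M_s+\de)^{-1}$.

For $\re\nu$ and $\re d$ sufficiently negative, the determinants in \eqref{gauss} compensate all these negative powers. The function to be integrated over $\al$ is then continuous in $(\al,\eta,\de)$ up to $\de=0$, vanishes where a determinant vanishes, and has an integrable majorant. This proves convergence and holomorphy. It also shows that $\Ical_\de(I)\to\Ical(I)$ uniformly in $\eta$. Applying this to $\pa I/\pa\eta_e$ we obtain the differentiability. The independence of the routing holds for each $\al$. If a loop momentum occurs only in $P$, the determinants vanish identically.

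Finally, let $I$ vanish as a function in all large integer dimensions. There $\Ical_\de(I)$ is an ordinary convergent integral, so it is zero. For $\de>0$ the determinants are bounded below. Hence $\Ical_\de(I)$ is entire, and in each variable $z=\nu$ or $z=d$ it is bounded on right half planes by a polynomial times $e^{C\,\re z}$. Carlson's theorem \cite[\S5.8]{Tit} states that such a function vanishes identically if it vanishes at all large integers. We apply it to the two variables in turn and let $\de\to0$.
\end{proof}

We now describe the operations used for attaching a line, following Wilson \cite{Wil}. We write them for space; the formulas for time are the same. Let $F$ be a covariant function of vectors, defined compatibly on $\RR^n$ for all $n$. If $F$ takes values in bilinear forms and its arguments lie in $\RR^n$, we put
\[
\mathrm{tr}\,F=\sum_{i\le n}F_{ii}+(d-n)F_{n+1,n+1}\,.
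\]
If $F$ is a Schwartz function of $\bq$ and its other arguments lie in $\RR^n$, we put
\[
\int d^d\bq\;F(\bq)=\frac{2\pi^{(d-n)/2}}{\Gamma(\frac{d-n}2)}\int_{\RR^n}d^n\bq'\int_0^\infty dt\;t^{d-n-1}F(\bq'+t\,e_{n+1})\,.
\]
On the torus, covariance refers to the continuous directions, and three components of $\bq'$ are summed over. The function $F(\bq'+te_{n+1})$ is even in $t$. The integral over $t$ therefore continues meromorphically with at most simple poles at $d-n=0,-2,-4,\dots$, and these are cancelled by the gamma function. So both operations are entire in $d$ and continuous on Schwartz functions.

In large integer dimensions they are the ordinary trace and the ordinary integral. If we apply them to the expression \eqref{gauss} of a cut graph, multiplied by the Gaussian of the attached line, we obtain the determinants of the uncut graph times a polynomial in $\nu$ and $d$. This polynomial agrees with that of the uncut graph at all large integers, and hence everywhere. In very negative dimensions we may integrate this equality over $\al$, and by Proposition \ref{mero} it continues to all dimensions. Thus the two operations compute the graphs with an attached line, as was used in Lemma \ref{flow} and Proposition \ref{ward}.

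\end{document}
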